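\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{eg}{Example}
\newtheorem{rmk}{Remark}
\newtheorem{algo}{Algorithm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\title{Convergence, Finiteness and Periodicity of a Continuous $p$-adic Continued Fraction Algorithm for Every Prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The real continued fraction algorithm detects rational numbers and quadratic irrationals by iterating one floor function, which receives no algebraic information about its argument. In $\Q_p$, Wang and Deng proved an analogue of Lagrange's theorem for $p\leq7$, with an algorithm that is defined only on algebraic numbers and uses their traces. In this paper we construct, for every prime $p$, a single continuous function $f:\Q_p\to\Z[\frac1p]$ which preserves the valuation and is computed from finitely many $p$-adic digits. The continued fraction with partial quotients $b_n=f(\alpha_n)$ converges for every $\alpha\in\Q_p$. It is finite exactly when $\alpha$ is rational, and ultimately periodic exactly when $\alpha$ is a quadratic irrational. This answers a question of Wang and Deng. We also prove their periodicity conjecture at $p=5$ for the first of their algorithms.
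\end{abstract}

\section{Introduction}

A real number has a finite continued fraction if and only if it is rational. By the theorems of Euler and Lagrange, it has an ultimately periodic one if and only if it is a quadratic irrational. The search for a $p$-adic counterpart goes back to Mahler \cite{Mah}, and is surveyed in \cite{Rom1}. The algorithms of Schneider and Ruban use only the digits of a $p$-adic number, but Lagrange's theorem fails for both \cite{dW2,Oot,CVZ}. Those of Browkin \cite{Bro1,Bro2} and of Murru and Romeo \cite{MR} also use only digits, and they terminate on rational numbers. Computations indicate, however, that they leave many quadratic irrationals non-periodic.

Positive results have been obtained by giving the algorithm more information. Saito, Tamura and Yasutomi \cite{STY} proved Lagrange's theorem for continued fractions whose numerators are read from the minimal polynomial. Bekki \cite{Bek} treated imaginary quadratic irrationals by a geodesic algorithm which uses a complex embedding. Yasutomi \cite{Yas} treated real quadratic irrationals for $p=2$ by means of a real embedding. Wang and Deng \cite{WD} chose partial quotients in $\Z[\frac1p]$ according to the trace of the complete quotient and the index modulo $3$. They proved convergence for algebraic numbers, finiteness for rational numbers and, when $p\leq7$, periodicity for all quadratic irrationals. For two simpler algorithms they proved periodicity when $p=2,3$ and conjectured it when $p=5$.

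Wang and Deng asked whether some algorithm has these three properties on all of $\Q_p$, and they argued that the $p$-adic expansion alone should not be enough. Romeo \cite{Rom2} stressed that an algorithm which must be told the minimal polynomial departs from the spirit of Lagrange's theorem, and the problem is still listed as open in \cite{BMU}. Indeed, a rule for algebraic numbers can always be extended to $\Q_p$ by treating transcendental numbers separately, but the extended rule cannot be run from the digits.

We answer the question for every prime, by a rule that can be run from the digits. The partial quotient is $b_n=f(\alpha_n)$ for one continuous function $f:\Q_p\to\Z[\frac1p]$ with $v_p(f(\alpha))=v_p(\alpha)$. It does not depend on the index, on the earlier steps, on a minimal polynomial or on an embedding. The construction has two ingredients. The first is a way of expanding quadratic irrationals with bounded height for every $p$. It combines the real estimates of \cite{WD} with the approximation lattices of Mahler and de Weger \cite{Mah,dW1}, and it uses runs of steps with $v_p(b_nb_{n+1})=0$, of the kind studied in \cite{MRS}. The second is to let $|v_p(\alpha_n)|$ determine how many digits are read. If these digits agree with those of a rational or quadratic number of small height, the algorithm imitates that number. Otherwise it increases $|v_p(\alpha_n)|$, and so reads more digits at the next step.

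Section \ref{sec2} contains notation and basic estimates. In Section \ref{sec3} we define the algorithm, state the main result, Theorem \ref{main}, and prove convergence, finiteness and periodicity in turn. In Section \ref{sec4} we prove the conjecture at $p=5$ for the first algorithm of Wang and Deng. Section \ref{sec5} lists what we have not proved.

\section{Preliminaries}\label{sec2}

We fix a prime $p$ and write $v=v_p$. A \emph{unit} is an element of $\Z_p^\times$, and $|\cdot|$ is the Euclidean norm. The letter $C$, whose value may change, and all implied constants are effective and depend only on $p$.

An expansion of $\alpha=\alpha_0$ has partial quotients $b_n$ and complete quotients $\alpha_{n+1}=1/(\alpha_n-b_n)$, and it stops if $\alpha_n=b_n$. Its convergents $A_n/B_n$ are given by
$$A_n=b_nA_{n-1}+A_{n-2},\quad B_n=b_nB_{n-1}+B_{n-2},\quad A_{-1}=B_{-2}=1,\quad A_{-2}=B_{-1}=0.$$
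Induction gives
\begin{equation}\label{ident}
B_n\alpha-A_n=(-1)^n\prod_{i=0}^n(\alpha_i-b_i),\qquad B_n\alpha_{n+1}+B_{n-1}=\alpha_1\cdots\alpha_{n+1}.
\end{equation}

We recall the first algorithm of Wang and Deng \cite[Algorithm 4]{WD} for a quadratic irrational $\alpha=(P+\sqrt D)/Q\in\Q_p$. Let $\bar s(\alpha)$ be the element $b\in\Z[\frac1p]$ nearest to $P/Q$ subject to $v(\alpha-b)\geq1$. Let $\bar t(\alpha)$ be the nearest one subject to $v(\alpha-b)\geq0$. Ties are broken by any fixed rule. The distances to $P/Q$ are at most $p/2$ and $1/2$ respectively.

\begin{algo}\label{WDalg}
Put $b_0=\bar s(\alpha_0)$. For $n\geq1$, put $b_n=\bar s(\alpha_n)$ if $v(\alpha_n)=0$, and $b_n=\bar t(\alpha_n)$ if $v(\alpha_n)<0$.
\end{algo}

Their other two algorithms \cite[Algorithms 5 and 6]{WD} repeat the patterns $\bar s,\bar t$ and $\bar s,\bar t,\bar t$. The theorem for $p\leq7$ concerns the last of these.

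We keep the requirement $v(b_n)=v(\alpha_n)$ of \cite{WD}. Write a nonzero $\alpha$ as $p^w\beta$, where $\beta=u(\alpha)$ is its \emph{unit part}. A partial quotient in $\Z[\frac1p]$ of the same valuation has the form $b=p^wc$, where $c$ is an integer prime to $p$. We call $c$ the \emph{entry} of the step, and $d=v(\beta-c)\geq0$ its \emph{depth}. If $\beta\neq c$, the next complete quotient is
\begin{equation}\label{step}
\alpha^+=\frac1{\alpha-b}=p^{-w-d}\beta^+,\qquad\text{where }\beta^+=\frac{p^d}{\beta-c}\text{ is a unit.}
\end{equation}
We may therefore describe steps by their effect on unit parts.

\begin{lem}\label{lemV}
Consider an infinite expansion with entries $c_n$ and depths $d_n$. Put $V_{-1}=0$, $V_0=1$ and $V_n=c_nV_{n-1}+p^{d_{n-1}}V_{n-2}$. If $d_n>0$, then $V_n$ is a unit. If $V_n\neq0$, then $B_n\neq0$ and
$$v\left(\alpha-\frac{A_n}{B_n}\right)=v(\alpha)+d_0+\dots+d_n-v(V_n).$$
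\end{lem}
\begin{proof}
Let $w_n=v(\alpha_n)$, so that $d_n=-w_n-w_{n+1}$. The recurrences give $B_n=p^{w_1+\dots+w_n}V_n$. By \eqref{ident}, the number $V_nu(\alpha_{n+1})+p^{d_n}V_{n-1}$ is a unit, which proves the first claim. The second follows from $\alpha-A_n/B_n=(-1)^n/(B_n\alpha_1\cdots\alpha_{n+1})$.
\end{proof}

Let $\mathcal A$ be the set of nonzero elements of $\Q_p$ of degree at most $2$ over $\Q$. For $\xi\in\mathcal A$, let $F_\xi(X,Y)$ be the primitive integral form of degree $\deg\xi$ with $F_\xi(\xi,1)=0$, which is unique up to sign. Let $H(\xi)$ be the largest absolute value of its coefficients, and put $h(\xi)=\log_pH(\xi)$. The conjugate of a quadratic irrational $\xi$ is denoted by $\xi'$. We need the following standard estimates, the last of which is Liouville's inequality.

\begin{lem}\label{lemH}
Let $\beta,\gamma\in\mathcal A$ be units.
\begin{enumerate}
\item[(1)] If a step at $\beta$ has $|c|\leq p^m$ and $d\leq m$, then $h(\beta^+)\leq h(\beta)+2m+2$.
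\item[(2)] If $\beta$ is quadratic, then $v(\beta-\beta')\leq h(\beta)+2$.
\item[(3)] If $\beta\neq\gamma$, then $v(\beta-\gamma)\leq2h(\beta)+2h(\gamma)+4$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The form $F_\beta(cX+p^dY,X)$ vanishes at $(\beta^+,1)$, and its coefficients are at most $3p^{2m}H(\beta)$ in absolute value.

(2) The discriminant $F_\beta(1,0)^2(\beta-\beta')^2$ is a nonzero integer of absolute value at most $5H(\beta)^2$.

(3) By (2) we may assume that $\beta$ and $\gamma$ are not conjugate. The resultant of their minimal polynomials is then a nonzero integer, of absolute value at most $9H(\beta)^2H(\gamma)^2$ by Hadamard's inequality. It is a $\Z[X]$-linear combination of the two polynomials. Evaluating at $\beta$ shows that it is divisible in $\Z_p$ by $F_\gamma(\beta,1)$, hence by $\beta-\gamma$.
\end{proof}

\section{The New Algorithm}\label{sec3}

We first construct model expansions of rational and quadratic units, in which the depths are $0$ or $1$ and the heights stay bounded. The algorithm will then be assembled from these models.

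Let $\beta=r/q$ be a rational unit in lowest terms, with $q\geq1$. If $q=1$, take the entry $c=r$ and stop. Otherwise, the congruence $pt\equiv r\pmod q$ has two solutions in $(-q,q)$. They differ by $q$, so at least one is prime to $p$. Among those prime to $p$, take the one with the least $|t|$, and the positive one in case of a tie. Put $c=(r-pt)/q$. This entry is prime to $p$, the step has depth $1$, and $\beta^+=q/t$. We call this the \emph{rational rule}.

\begin{lem}\label{lemrat}
Starting from $\beta=r/q$, the rational rule stops after $O(1+\log q)$ steps. All the units that occur have height at most $H(\beta)$, and all the entries satisfy $|c|\leq H(\beta)+p$.
\end{lem}
\begin{proof}
The bounds follow from $|t|<q$. For $q>1$, let $t_0$ be a solution of $pt_0\equiv r\pmod q$ of least absolute value, and put $\tau(\beta)=|t_0|$. Then $1\leq\tau(\beta)\leq q/2$. Suppose that $\beta^+\notin\Z$. If $|t|=|t_0|$, then $\tau(\beta^+)\leq\tau(\beta)/2$. Otherwise $p\mid t_0$ and $t=t_0\pm q$. In that case $p(\mp t_0/p)\equiv q\pmod t$, so $\tau(\beta^+)\leq\tau(\beta)/p$. Thus $\tau$ is at least halved at each step.
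\end{proof}

For quadratic irrationals we take several steps at a time, using the next lemma.

\begin{lem}\label{lemfarey}
Let $x,y$ be coprime integers with $p\nmid x$ and $1\leq y\leq p/2$. Then $x/y=[c_0,\dots,c_m]$ for some integers $c_i$ such that:
\begin{enumerate}
\item[(1)] $m$ is even and $m\leq p/2$;
\item[(2)] the convergents $x_0/y_0,\dots,x_m/y_m$ and the points $0,\infty$ are pairwise distinct in $\mathbb P^1(\mathbb F_p)$;
\item[(3)] $p\nmid c_0$, $|c_0-x/y|<2$, and $0<|c_i|<p$ for $i\geq1$.
\end{enumerate}
\end{lem}
\begin{proof}
If $y=1$, take $m=0$. Now let $y\geq2$, so that $p$ is odd and $2y<p$. The \emph{determinant} of two fractions $r/q$ and $\tilde r/\tilde q$ in lowest terms is $|r\tilde q-\tilde rq|$, where $\infty=1/0$. They are \emph{neighbours} if it equals $1$.

Let $n=\lfloor x/y\rfloor$. Starting from $[n,n+1]$, split the current interval at the mediant of its endpoints and keep the part containing $x/y$, until the mediant is $x/y$. The distinct left endpoints, followed by $x/y$, form a chain of neighbours from $n$ to $x/y$. The right endpoints give a chain from $n+1$ to $x/y$. The two chains share only $x/y$. Each has at most $y$ terms, because its denominators increase.

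Let $W$ consist of the two chains and of $n-1$, $n+2$ and $\infty$. We claim that two members of $W$ have determinant at most $2y$. The determinants of the two endpoints with $x/y$ start as $x-ny$ and $(n+1)y-x$. Each splitting subtracts the smaller from the larger, so they remain less than $y$. The identity
$$y(r\tilde q-\tilde rq)=\tilde q(ry-qx)-q(\tilde ry-\tilde qx),$$
with $q,\tilde q\leq y$, now proves the claim for two terms of the chains. A term $r/q$ of a chain has determinant $q$ with $\infty$, and at most $2q$ with $n-1$ or $n+2$. The remaining determinants are $1$ and $3$. This proves the claim.

The members of $W$ are therefore distinct in $\mathbb P^1(\mathbb F_p)$. At most one of them reduces to $0$, and it is not $x/y$. Choose a chain that avoids it, the left one if possible, and let $l\in\{n,n+1\}$ be its first term. If the chain has an even number of terms, put $l-1$ in front of it, or $l+1$ if $p\mid l-1$. We obtain a chain $x_0/y_0,\dots,x_m/y_m$ of neighbours which starts at an integer and satisfies (1) and (2).

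Put $(x_{-2},y_{-2})=(0,1)$ and $(x_{-1},y_{-1})=(1,0)$. Choose the signs of the pairs $(x_i,y_i)$ successively so that $x_iy_{i-1}-x_{i-1}y_i=(-1)^{i-1}$. Then
$$(x_i,y_i)=c_i(x_{i-1},y_{i-1})+(x_{i-2},y_{i-2})$$
for some integers $c_i$. Here $c_0=x_0/y_0$, and for $i\geq1$ the number $|c_i|$ is the determinant of two distinct members of $W$. This gives (3).
\end{proof}

Call a quadratic irrational $\beta$ \emph{reduced} if $v(\beta)=0$ and $v(\beta')>0$. For such $\beta$, write
\begin{equation}\label{square}
F_\beta(X,Y)=a(X-\mu Y)^2-\frac{\Delta}{4a}Y^2,\qquad\mu=\frac{\beta+\beta'}2.
\end{equation}
Since $F_\beta$ is primitive and both roots lie in $\Z_p$, we have $p\nmid a$. Hence the discriminant $\Delta=a^2(\beta-\beta')^2$ is prime to $p$. Define the positive integer
$$\Psi(\beta)=\min\bigl\{|F_\beta(x,y)|:\ x,y\in\Z,\ 1\leq y\leq p/2,\ x\equiv\beta y\!\!\pmod p\bigr\}.$$
Let $(x,y)$ be the lexicographically least pair attaining the minimum. Then $p\nmid x$. Also $\gcd(x,y)=1$, since a common factor could be removed. Let $c_0,\dots,c_m$ be the integers constructed in Lemma \ref{lemfarey}. If $v(x-\beta y)=1$, the \emph{block} of $\beta$ is the sequence of steps with entries $c_0,\dots,c_m$. If $v(x-\beta y)\geq2$, we replace the last entry by $c_m+p$ and call the block \emph{slowed}. Let $\beta^*$ be the unit reached at the end of the block.

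\begin{lem}\label{lemblock}
A block consists of $m$ steps of depth $0$ followed by one step of depth $1$. The units reached by the steps of depth $0$ are not reduced, and $\beta^*$ is reduced. If a step of the block is taken at $\gamma$ with entry $c$, then $\gamma'-c$ is a unit, and $|c|<2p$ unless $\gamma$ is reduced.
\end{lem}
\begin{proof}
Put $\beta_0=\beta$ and $\beta_{i+1}=1/(\beta_i-c_i)$ for $i<m$. By Lemma \ref{lemfarey}(2), $y_i\beta-x_i$ is a unit for $i<m$. So \eqref{ident} shows that $\beta_i-c_i$ is a unit for $i<m$, and that $v(\beta_m-c_m)=v(x-\beta y)$. With either choice of the last entry, the last depth is exactly $1$.

Since $p\nmid x_i$ and $v(\beta')>0$, the number $y_i\beta'-x_i$ is a unit for every $i\leq m$. By \eqref{ident} again, every $\beta_i'-c_i$ is a unit, and so is $\beta_m'-c_m-p$. Hence $\beta_1',\dots,\beta_m'$ are units, while the conjugate of $\beta^*$ has valuation $1$. The bound on the entries comes from Lemma \ref{lemfarey}(3).
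\end{proof}

\begin{lem}\label{lembound}
Apply successive blocks to a reduced $\beta$. Then all the units $\gamma$ and entries $c$ that occur satisfy $h(\gamma)=O(h(\beta)+1)$ and $\log_p|c|=O(h(\beta)+1)$.
\end{lem}
\begin{proof}
We first examine one block. Let $g$ be an integer congruent to $\beta$ modulo $p$. By Dirichlet's theorem there are integers $j$ and $1\leq y\leq\lfloor p/2\rfloor$ with
$$\left|y\,\frac{\mu-g}p-j\right|\leq\frac1{\lfloor p/2\rfloor+1}\leq\frac2{p+1}.$$
Evaluating \eqref{square} at $(gy+pj,y)$ and using $4p/(p+1)^2\leq8/9$, we obtain
\begin{equation}\label{dir}
\Psi(\beta)\leq\frac89\,p|a|+\frac1{16}\,p^2|\Delta|.
\end{equation}

Let $G=F_{\beta_m}$. This form is $\mathrm{GL}_2(\Z)$-equivalent to $\pm F_\beta$, and $|G(c_m,1)|=\Psi(\beta)$. Let $c$ be the last entry of the block, and put
$$F^*(X,Y)=\frac1pG(cX+pY,X).$$
The form $F^*$ is integral, because $p\mid G(c,1)$, and its discriminant is $\Delta$. It is primitive, because $p\nmid\Delta$ and the substitution is invertible over $\Z[\frac1p]$. Thus $F^*=\pm F_{\beta^*}$, and $\Delta$ is the same for all the blocks. There are two cases.
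\begin{itemize}
\item If the block is not slowed, then $|F^*(1,0)|=\Psi(\beta)/p$. Applying \eqref{dir} to $\beta^*$ gives $\Psi(\beta^*)\leq\frac89\Psi(\beta)+\frac1{16}p^2|\Delta|$.
\item If it is slowed, then $\beta^*=p/(\beta_m-c_m-p)\equiv-1\pmod p$. Hence $\Psi(\beta^*)\leq|F^*(-1,1)|=\Psi(\beta)/p$.
\end{itemize}
Let $M=\max\{p|a|,p^2|\Delta|\}$, computed for the initial $\beta$. By \eqref{dir} and induction, $\Psi\leq M$ at the start of every block. Consequently, at most $\log_pM$ slowed blocks occur in a row. Moreover, the leading coefficient is at most $M$ in absolute value, both initially and after every block that is not slowed.

Now consider any block, with its own $a,\mu,x,y$ and with first entry $c$. By \eqref{square} we have $|a|(x/y-\mu)^2\leq2M$. Since $|c-x/y|<p+2$, it follows that $|a|(c-\mu)^2\leq C\max\{|a|,M\}$. So the coefficients of
$$F_\beta(cX+Y,X)=F_\beta(c,1)X^2+2a(c-\mu)XY+aY^2$$
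are $O(\max\{|a|,M\})$. There are at most $p/2$ further entries, each less than $2p$ in absolute value. Hence every unit reached in this block, including $\beta^*$, has height at most $C\max\{|a|,M\}$.

It follows that all heights after the first are at most $C^{1+\log_pM}M$. Since $\log_pM=O(h(\beta)+1)$, this proves the first bound. The second follows from the estimate for $c-\mu$, because $|\mu|$ is at most the height at the start of the block.
\end{proof}

We now restore the powers of $p$. The \emph{level} of a nonzero $\alpha$ is $\lfloor|v(\alpha)|/2\rfloor$. For $k\geq1$, a \emph{seed of level $k$} is a number
$$p^{-2k-1}\beta,\qquad\beta\text{ a rational unit or a reduced quadratic irrational},\qquad h(\beta)\leq5k.$$
Its \emph{model expansion} is obtained from the rational rule or from successive blocks. By \eqref{step}, a step of depth $0$ changes the sign of the valuation, and a step of depth $1$ exchanges the valuations $-2k-1$ and $2k$. Each block has an even number of steps of depth $0$, so the whole model expansion stays at level $k$.

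Let $S_k$ be the set of complete quotients of all model expansions of level $k$, including the seeds. Put $S_0=\emptyset$ and $S=\bigcup_kS_k$. By Lemmas \ref{lemrat} and \ref{lembound}, every $\xi\in S_k$ and every entry $c$ used at level $k$ satisfy
\begin{equation}\label{size}
h(u(\xi))=O(k),\qquad\log_p|c|=O(k).
\end{equation}
In particular $S_k$ is finite. It can be computed by running each model until it stops or a block is repeated at the same number.

We assign an entry $c(\xi)$ to each $\xi\in S_k$. For rational $\xi$ it is given by the rational rule, and we call $\xi$ \emph{terminal} if $u(\xi)\in\Z$. A quadratic $\xi$ may occur in several blocks. Let $\nu(\xi)\leq p/2$ be the least number of steps of depth $0$ left in the block, over all occurrences of $\xi$. Let $c(\xi)$ be the least entry used at an occurrence attaining this minimum. For nonterminal $\xi$, let $\xi^+$ be the result of the step with entry $c(\xi)$. By construction,
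\begin{equation}\label{closed}
\xi^+\in S_k,\qquad\text{and}\qquad\nu(\xi^+)<\nu(\xi)\ \text{ if the step has depth }0.
\end{equation}

By \eqref{size} and Lemma \ref{lemH}(3), we can fix an integer $\kappa\geq p$, depending only on $p$, such that the numbers $R_k=(k+\kappa)^3$ satisfy
\begin{equation}\label{sep}
v(\xi/\eta-1)\leq R_k-2\qquad\text{for all distinct }\xi,\eta\in S_k.
\end{equation}
To each $\xi\in S_k$ we attach the ball $U(\xi)=\xi(1+p^{R_k}\Z_p)$. These balls are pairwise disjoint.

\begin{algo}\label{newalg}
Put $f(0)=0$. Let $\alpha=p^w\beta$ have level $k$, where $\beta$ is a unit.
\begin{enumerate}
\item[(a)] If $\alpha\in U(\xi)$ for some $\xi\in S_k$, put $f(\alpha)=p^wc(\xi)$.
\item[(b)] Otherwise, choose $d\in\{R_k,R_k+1\}$ with $w+d$ odd. Put $f(\alpha)=p^wc$, where $c$ is the least positive integer with $v(\beta-c)=d$.
\end{enumerate}
Any $\alpha_0\in\Q_p$ is expanded by
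$$b_n=f(\alpha_n),\qquad\alpha_{n+1}=\frac1{\alpha_n-b_n},$$
and the expansion stops if $\alpha_n=b_n$.
\end{algo}

\begin{thm}\label{main}
Let $p$ be any prime. The function $f:\Q_p\to\Z[\frac1p]$ is continuous and satisfies $v(f(\alpha))=v(\alpha)$. For $\alpha\neq0$, its value is computable from $v(\alpha)$ and the first $O(1+|v(\alpha)|^3)$ digits of $\alpha$. For every $\alpha\in\Q_p$, the expansion given by Algorithm \ref{newalg} has the following properties.
\begin{enumerate}
\item[(1)] If it is infinite, it converges to $\alpha$. More precisely, for $N\geq p$ we have $B_N\neq0$ and
$$v\left(\alpha-\frac{A_N}{B_N}\right)\geq v(\alpha)+\frac Np-2.$$
\item[(2)] It is finite if and only if $\alpha\in\Q$. For rational $\alpha\neq0$ it has $O((1+\log H(\alpha))^2)$ terms.
\item[(3)] It is infinite and ultimately periodic if and only if $\alpha$ is a quadratic irrational.
\end{enumerate}
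\end{thm}

The assertions about $f$ follow from its definition. All entries are prime to $p$, and $f(\alpha)$ depends only on $w$ and on $\beta$ modulo $p^{R_k+2}$. So $f$ is locally constant away from $0$, and it is continuous at $0$ because it preserves the valuation. Parts (1)--(3) are proved in the three subsections below.

\begin{rmk}\label{rmkfloor}
Browkin's floor function satisfies $v(\alpha-s(\alpha))>0$, whereas $f$ only satisfies $v(f(\alpha))=v(\alpha)$. Our partial quotients may thus have positive valuation, although $v(b_nb_{n+1})\leq0$ always holds. This freedom allows the level to stay fixed while a model is being followed.
\end{rmk}

\begin{eg}
Let $p=11$ and $\omega=\sqrt{-2}\equiv3\pmod{11}$. The number $\beta=(14+\omega)/9$ is reduced, with $F_\beta=9X^2-28XY+22Y^2$ and $\Psi(\beta)=F_\beta(7,5)=11$. Lemma \ref{lemfarey} gives $7/5=[1,3,-2]$, and the block leads to $8-\omega$. The following blocks have one step each, and lead to $3+\omega$, $-3-\omega$, $3+\omega,\dots$. The model expansion of level $1$ is therefore
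$$\frac{14+\omega}{9\cdot11^3}=\left[\frac1{11^3},\,3\cdot11^3,\,-\frac2{11^3},\,5\cdot11^2,\,\overline{\frac6{11^3},\,-6\cdot11^2}\right].$$
At the same level, the rational rule gives $\frac{17}{13\cdot11^3}=\left[\frac3{11^3},-12\cdot11^2,\frac2{11^3}\right]$.
\end{eg}

We say that the step of Algorithm \ref{newalg} at $\alpha$ is \emph{guided by} $\xi$ if $\alpha\in U(\xi)$ and $\xi$ is not terminal. Any other step which does not stop the expansion is a \emph{jump}. A jump is taken either in case (b) or in the ball of a terminal $\xi\neq\alpha$. For $\alpha\neq0$, the algorithm stops only at terminal elements of $S$.

\begin{prop}\label{propsteps}
Let $\alpha$ have level $k$.
\begin{enumerate}
\item[(1)] If the step at $\alpha$ is guided by $\xi$, it has the same depth $d\in\{0,1\}$ as the step at $\xi$, and
$$v(\alpha^+/\xi^+-1)=v(\alpha/\xi-1)-d.$$
Either $\alpha^+\in U(\xi^+)$, or $d=1$ and $\alpha^+$ lies in none of the balls.
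\item[(2)] A step of depth $0$ is guided and is followed by a guided step. At most $p/2$ consecutive steps have depth $0$.
\item[(3)] A jump at $\alpha$ has depth $d\geq R_k$ and entry $|c|\leq p^{d+1}$. The number $\alpha^+$ has negative valuation, and its level $k^+$ satisfies $|d-2k^+|\leq2k+2$ and $k^+\geq R_k/3$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The depths agree because $R_k\geq2$. The formula follows from
$$\frac{\alpha^+}{\xi^+}-1=\frac{\xi-\alpha}{\alpha-f(\alpha)}.$$
If $\alpha^+\notin U(\xi^+)$, then $d=1$ and $v(\alpha^+/\xi^+-1)=R_k-1$. By \eqref{sep}, $\alpha^+$ then lies in no other ball.

(2) Jumps have positive depth, and so do the steps guided by rational numbers. Hence a step of depth $0$ is guided by a quadratic $\xi$. By (1), the next step is guided by $\xi^+$. The last assertion follows from \eqref{closed}.

(3) The bound $d\geq R_k$ holds by definition, and so does the bound on $c$ in case (b). Note that $R_k\geq6(k+1)$. For terminal $\xi$, Lemma \ref{lemrat} gives $|c(\xi)|\leq p^{5k}\leq p^d$. The other claims follow from $v(\alpha^+)=-w-d$ and $|w|\leq2k+1$.
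\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem \ref{main}(1)]
We use the notation of Lemma \ref{lemV}. Let $N\geq p$, and let $n\leq N$ be the last index with $d_n>0$. By Proposition \ref{propsteps}(2), we have $n\geq N-p/2\geq1$. It suffices to prove that
\begin{equation}\label{claim}
v(V_N)\leq d_n.
\end{equation}
Indeed, Lemma \ref{lemV} then gives $v(\alpha-A_N/B_N)\geq v(\alpha)+d_0+\dots+d_{n-1}$. Any $p$ consecutive depths include a positive one, so the last sum is at least $\lfloor n/p\rfloor\geq N/p-2$.

Since $V_n$ is a unit, we may assume that $N>n$. Let $E$ and $E_1$ be the numerator and denominator of $[c_{n+1},\dots,c_N]$ given by the usual recurrences. They are coprime integers, and
$$V_N=EV_n+p^{d_n}E_1V_{n-1}.$$
The steps $n+1,\dots,N$ have depth $0$. So they are guided by quadratic irrationals $\xi_{n+1},\dots,\xi_N$ with $\xi_{i+1}=\xi_i^+$. Put $\gamma_i=u(\xi_i)$.

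Suppose first that $\gamma_{n+1}$ is reduced. By \eqref{ident} and Lemma \ref{lemblock},
$$E_1\gamma_{n+1}'-E=\pm\prod_{i=n+1}^N(\gamma_i'-c_i)$$
is a unit. Since $v(\gamma_{n+1}')>0$, both $E$ and $V_N$ are units.

Suppose next that $\gamma_{n+1}$ is not reduced. Then step $n$ is a jump. For if it were guided by some $\xi$, Proposition \ref{propsteps}(1) would give $\xi_{n+1}=\xi^+$, and $u(\xi^+)$ is rational or reduced after a step of depth $1$. Hence $d_n\geq\kappa^3>p$. By Proposition \ref{propsteps}(2), the step before a jump has positive depth, so $V_{n-1}$ is a unit.

By Lemma \ref{lemblock}, none of $\gamma_{n+1},\dots,\gamma_N$ is reduced, and their entries satisfy $|c_i|<2p$. Therefore $|E|\leq(2p)^{p/2}\leq p^p$. If $E\neq0$, then $v(V_N)=v(E)\leq p<d_n$. If $E=0$, then $E_1=\pm1$ and $v(V_N)=d_n$. This proves \eqref{claim}.
\end{proof}

\subsection{Finiteness}

A rational or quadratic number may be guided for a long time by a different number, and its height may grow meanwhile. The next proposition shows that the levels grow fast enough to catch up. It will also be used for periodicity.

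\begin{prop}\label{propcapture}
Let $\alpha\in\mathcal A$ and $\Lambda=h(\alpha)+1$. The expansion of $\alpha$ reaches $S$ within $O(\Lambda^2)$ steps. If $\alpha$ is rational, the unit part of the first element of $S$ reached has denominator $p^{O(\Lambda^2)}$.
\end{prop}
\begin{proof}
We follow the expansion until it first meets $S$, and it cannot stop earlier. Let $\eta_0=\alpha$, and let $\eta_1,\eta_2,\dots$ be the complete quotients produced by the successive jumps. Let $k_j$ be the level of $\eta_j$, and put
$$K_j=k_j+\kappa,\qquad h_j=h(u(\eta_j)).$$
The extreme coefficients of $F_\alpha$ show that $|v(\alpha)|\leq h(\alpha)$. Also $h_0\leq h(\alpha)+2|v(\alpha)|$. Thus $K_0$ and $h_0$ are $O(\Lambda)$.

\emph{From one jump to the next.} Suppose that $\eta_j\notin S$. If $\eta_j\in U(\xi)$, then \eqref{size} and Lemma \ref{lemH}(3) give
\begin{equation}\label{close}
K_j^3\leq v(\eta_j/\xi-1)\leq C(h_j+K_j).
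\end{equation}
By Proposition \ref{propsteps}, guided steps do not increase this valuation, and they lower it at least once in every $p$ steps. They keep the level, and they do not lead into $S$. So, whether or not $\eta_j$ lies in a ball, the next jump occurs after $O(h_j+K_j)$ guided steps. Let $e_j$ be its depth. Each guided step increases the logarithmic height of the unit part by $O(K_j)$, by \eqref{size} and Lemma \ref{lemH}(1). The jump increases it by at most $2e_j+4$. Hence
\begin{equation}\label{growth}
h_{j+1}\leq CK_j(h_j+K_j)+2e_j.
\end{equation}

By Proposition \ref{propsteps}(3), we have $e_j\leq2k_{j+1}+2k_j+2$ and $k_{j+1}\geq K_j^3/3$. The ratios $\lambda_j=h_j/K_j$ therefore satisfy
$$\lambda_{j+1}\leq4+\frac{C(\lambda_j+1)}{K_j}.$$
Since $K_j\geq2$, the sequence $K_j$ grows at least geometrically. After $O(1)$ indices the last inequality gives $\lambda_{j+1}\leq5+\lambda_j/2$. Consequently
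\begin{equation}\label{linear}
h_j=O(\Lambda K_j)\qquad\text{for all }j.
\end{equation}

\emph{Reaching a seed.} By \eqref{linear}, there is a constant $C_1$ with the following property: if $K_j^2\geq C_1\Lambda$, then the right side of \eqref{close} and the number $h_j+4k_j+8$ are both less than $K_j^3/3$. Let $J$ be the first index such that $\eta_J\in S$ or $K_J^2\geq C_1\Lambda$.

Suppose that $\eta_J\notin S$. Then \eqref{close} fails, so $\eta_J$ lies in no ball and case (b) of the algorithm applies to it at once. The valuation of $\eta_{J+1}$ is odd and negative, so it equals $-2k_{J+1}-1$. Moreover,
$$h_{J+1}\leq h_J+2e_J+4\leq4k_{J+1}+(h_J+4k_J+8)\leq5k_{J+1}.$$
Let $\beta=u(\eta_J)$, and let $c$ be the entry of this jump. If $\beta$ is quadratic, Lemma \ref{lemH}(2) gives
$$v(\beta-\beta')\leq h_J+2<e_J=v(\beta-c).$$
Then $v(\beta'-c)<e_J$, so $p^{e_J}/(\beta-c)$ is reduced. Hence $\eta_{J+1}$ is a seed, whether $\alpha$ is rational or quadratic.

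\emph{The bounds.} For $j<J$ we have $K_j=O(\Lambda^{1/2})$. By \eqref{linear}, the number of steps before $S$ is reached is $O(1+\sum_{j<J}\Lambda K_j)=O(\Lambda^{3/2})$. For $j<J$ we also have $e_j=O(\Lambda^{3/2})$, since $e_j$ is at most $K_j^3+1$ in case (b) and is bounded by \eqref{close} otherwise. So \eqref{growth} gives $h_J=O(\Lambda^2)$, and this also holds if $J=0$.

This proves the last assertion if $\eta_J\in S$. Otherwise, write $u(\eta_J)=r/q$ in lowest terms. The denominator of $u(\eta_{J+1})$ is at most $|r-cq|/p^{e_J}\leq(p+1)p^{h_J}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
A finite expansion has a rational value, and the expansion of $0$ is $[0]$. Let $\alpha\neq0$ be rational. By Proposition \ref{propcapture}, its expansion reaches $S$ within $O(\Lambda^2)$ steps, at a number whose unit part has denominator $p^{O(\Lambda^2)}$. From there the algorithm follows the rational rule. By Lemma \ref{lemrat}, it stops after $O(\Lambda^2)$ further steps.
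\end{proof}

\subsection{Periodicity}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $\alpha$ be a quadratic irrational. Its expansion is infinite, and it reaches some $S_k$ by Proposition \ref{propcapture}. By \eqref{closed} it stays in this finite set, so a complete quotient is repeated. Since $b_n$ depends only on $\alpha_n$, the expansion is ultimately periodic.

Conversely, suppose that the expansion is infinite and that $b_{i+\ell}=b_i$ for all $i\geq n$. Then $\alpha_n$ and $\alpha_{n+\ell}$ have the same expansion, so they are equal by part (1). Hence $(\alpha_n,1)^{\mathsf T}$ is an eigenvector of
$$T=\begin{pmatrix}b_n&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}b_{n+\ell-1}&1\\1&0\end{pmatrix},$$
with eigenvalue $\alpha_{n+1}\cdots\alpha_{n+\ell}$. The valuation of this eigenvalue is $-\frac12(d_n+\dots+d_{n+\ell-1})$, which is negative by Proposition \ref{propsteps}(2). As $\det T=\pm1$, the matrix $T$ is not scalar. So $\alpha_n$ satisfies a nontrivial equation of degree at most $2$ over $\Q$, and the same is true of $\alpha$. By part (2), $\alpha$ is not rational.
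\end{proof}

\section{The Algorithm of Wang and Deng for $p=5$}\label{sec4}

We return to Algorithm \ref{WDalg}. When $p=5$, separate estimates for the two floor functions allow the denominators to grow by a factor $25/16$ in two steps. This loss disappears once we use the fact that $\bar s$ takes integer values at units.

\begin{thm}\label{five}
For $p=5$, Algorithm \ref{WDalg} gives an ultimately periodic expansion for every quadratic irrational in $\Q_5$.
\end{thm}
\begin{proof}
Write $\alpha=(P_0+\sqrt D)/Q_0$ with integers $P_0,Q_0,D$, scaled so that $Q_{-1}=(D-P_0^2)/Q_0$ is an integer. Then $\alpha_n=(P_n+\sqrt D)/Q_n$, where
$$P_{n+1}=b_nQ_n-P_n,\qquad Q_nQ_{n+1}=D-P_{n+1}^2.$$
These numbers lie in $\Z[\frac15]$, because $Q_{n+1}=Q_{n-1}+b_n(P_n-P_{n+1})$. By induction they also lie in $\Z_5$, because
$$P_{n+1}=\sqrt D-Q_n(\alpha_n-b_n),\qquad Q_{n+1}=(P_{n+1}+\sqrt D)(\alpha_n-b_n).$$
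So they are integers, and $Q_n\neq0$.

Let $I$ be the set of indices at which $\bar t$ is used. Every use of $\bar s$ is followed by a use of $\bar t$. So if $n\in I$, the next element $n^*$ of $I$ is $n+1$ or $n+2$. We claim that
\begin{equation}\label{Qbound}
|Q_{n^*}|\leq\max\{|Q_n|,8|D|\}.
\end{equation}
Put $P=P_{n+1}$ and $Q=Q_{n+1}$. Since $n\in I$, we have $|P|\leq|Q_n|/2$. Hence $|Q|\leq|Q_n|/4+|D|$, which proves the claim if $n^*=n+1$.

Now let $n^*=n+2$, and put $x=P/Q$. Since $\alpha_{n+1}$ is a unit, $b=b_{n+1}$ is an integer with $|b-x|\leq5/2$.

Suppose that $|x|\geq2$. Then $|b-x|\leq|x|$. This is clear if $|x|\geq5/2$. If $2\leq x<5/2$, then $-1/2\leq b<5$, so $0\leq b\leq4\leq2x$. The case of negative $x$ is symmetric. It follows that $0\leq P_{n+2}^2\leq P^2$, and therefore
$$|Q_{n+2}|\leq\frac{\max\{|D|,|D-P^2|\}}{|Q|}\leq\max\{|D|,|Q_n|\}.$$

Suppose that $|x|<2$. We show that $|Q|\leq|D|$. If $P=0$, this follows from $Q_nQ=D$. Otherwise, the inequalities $2|P||Q|\leq|Q_nQ|\leq P^2+|D|$ give
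$$|P|\,(2|Q|-|P|)\leq|D|.$$
Both factors are positive integers, so each is at most $|D|$, and their sum is $2|Q|$. Thus $|Q|\leq|D|$, and $|Q_{n+2}|\leq\frac{25}4|Q|+|D|\leq8|D|$. This proves \eqref{Qbound}.

Hence $Q_n$ is bounded for $n\in I$, and so are $P_{n+1}$ and $Q_{n+1}$. The set $I$ is infinite, so some complete quotient of positive index is repeated. For $n\geq1$ the partial quotient $b_n$ depends only on $\alpha_n$, and the theorem follows.
\end{proof}

\section{Conclusions}\label{sec5}

Theorem \ref{main} gives convergence, finiteness and periodicity for every prime and on the whole of $\Q_p$, with numerators $1$ and partial quotients in $\Z[\frac1p]$. The digits of the current complete quotient are enough to choose the next partial quotient. Theorem \ref{five} extends the periodicity of the first algorithm of Wang and Deng to $p=5$.

Some questions are not settled here. We have not decided whether a continuous function with the properties of Theorem \ref{main} can also satisfy $v(\alpha-f(\alpha))\geq0$, as $\bar s$ and $\bar t$ do. Our bound for the length of a rational expansion is the square of a logarithm, while that of \cite{WD}, which uses the exact rational value, is logarithmic. The sets $S_k$ are exponentially large, so Algorithm \ref{newalg} is effective but not practical. Finally, we have not proved the conjecture at $p=5$ for the alternating algorithm \cite[Algorithm 5]{WD}. There $\bar s$ is also applied at non-units, where its values are not integers, and the proof of Theorem \ref{five} does not apply.

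\end{document}
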